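\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Vol}{\operatorname{vol}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Geometry Determines the Separators and the Treewidth of Geometric Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the treewidth and the size of the smallest balanced vertex separator of Geometric Inhomogeneous Random Graphs (GIRGs) up to constant factors, for arbitrary translation invariant distance functions on the torus. Both have the order of the cheapest bisection of the ground space that is fixed before the graph is drawn. It follows that the giant component has sublinear separators if and only if the small balls of the geometry have a non-trivial Fourier coefficient close to one.
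\end{abstract}

\section{Introduction}
\emph{Geometric Inhomogeneous Random Graphs (GIRGs)}~\cite{BKL} combine a power law degree sequence with a latent geometry. Every vertex has a weight and a random position in a torus, and edges are likely between vertices that are heavy or close. Closeness may be measured by almost any distance function, and the existence of a giant component and the $O(\log\log n)$ average distance do not depend on this choice~\cite{BKLgeneral}. Separators do depend on it. For the euclidean distance, the giant component can be split into two linear parts by removing $n^{1-\Omega(1)}$ edges~\cite{BKL}. For the minimum component distance (MCD), Lengler and Todorovi\'c~\cite{LT} showed that $\Omega(n)$ edges are needed, and they asked about geometries between these two.

In this paper we settle the question for all geometries, and we also find the order of the smallest vertex separator. There is an obvious way to separate a GIRG: cut the ground space into two parts, and delete enough vertices to cover the edges between them. Let $\Phi$ be the least expected cost of such a cut. We show that w.h.p.\footnote{\emph{With high probability}, that is, with probability $1-o(1)$ as $n\to\infty$.} an adversary who sees the whole graph can beat $\Phi$ by at most a constant factor, and that the treewidth is $\Theta(\Phi)$ as well. The constants depend neither on the distance function nor on the dimension. From this we derive a Fourier criterion for small separators, a classification of all monotone Boolean combinations of coordinates, and the treewidth of euclidean GIRGs in every dimension.

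The proof in~\cite{LT} adapts a counting argument of {\L}uczak and McDiarmid~\cite{LMD}, and it needs two groups of coordinates that produce edges independently. A general distance function offers no such splitting, and for separators of size $o(n)$ the counting argument loses an unbounded factor. The \emph{main technical contribution} of this paper is a procedure that connects the graph without enumerating cuts. It uncovers only $O(\Phi)$ paths towards heavy vertices, and it fails with probability $e^{-\Omega(\Phi)}$. Section~\ref{secOutline} gives an overview.

\paragraph{Background on separators in geometric models.}
Kaufmann, Ravi and Schaller~\cite{KRS} extended the method of~\cite{LT} to distance functions that are built from the coordinates by minima and maxima. We compare their classification with ours after Corollary~\ref{corBool}. Kaufmann, Lengler, Schaller and Sturm~\cite{KLSS} showed that the vertices of polylogarithmic degree in an MCD-GIRG induce an expander. The order of the treewidth is known for hyperbolic random graphs, which are one-dimensional GIRGs~\cite{BFK}, and for planar random geometric graphs of large constant degree~\cite{MP}. The exponent that we obtain for euclidean GIRGs was identified by Jorritsma, Komj\'athy and Mitsche~\cite{JKM} in a different problem, the decay of the sizes of non-giant components.

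\paragraph{Background on the method.}
We turn a separator with $t$ vertices into a disconnection by random thinning, at the price of a factor $2^t$ in probability. This idea goes back to Aizenman, Chayes, Chayes, Fr\"ohlich and Russo~\cite{ACCFR}. Christoph, Hunter and Sudakov~\cite{CHS} use it to show that connectivity and expansion survive vertex sampling when the sampled degrees are $\omega(\log n)$; see also~\cite{CGGHK}. In a GIRG most degrees are bounded. Starting an exploration halfway between two explored sets is an idea that we take from the proof of supercritical sharpness by Diskin, Easo, Radhakrishnan, Sudakov and Tassion~\cite{DERST}. Their argument is for bond percolation on transitive graphs. Here we also have to deal with hubs, whose absence affects many explorations at once.

\paragraph{Structure of the Paper.}
Section~\ref{secModel} defines the model and the quantity $\Phi$, and Section~\ref{secResult} states the results. Section~\ref{secOutline} outlines the proof. Section~\ref{secTools} contains tools and the uncovering procedure. The main theorem is proved in Section~\ref{secProof} and the Fourier criterion in Section~\ref{secFourier}. The appendix computes $\Phi$ for the euclidean distance.

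\section{Model}\label{secModel}
We use the model of~\cite{BKLgeneral,LT}. The vertex set is $V=\{1,\dots,n\}$, with given weights $w_1\ge\dots\ge w_n$. The positions $x_v$ are independent and uniform in $\T^d=\mathbb R^d/\mathbb Z^d$. Given the positions, each edge $uv$ is present independently with probability $p_{uv}$. We call the resulting graph $G$, and its largest component the \emph{giant}.

\subsection{Requirements of the GIRG Model}
\paragraph{Distance Function.}
The distance of $x$ and $y$ is $\|x-y\|$, where $\|\cdot\|:\T^d\to\mathbb R_{\ge0}$ is measurable, $\|0\|=0$, $\|z\|=\|-z\|$, and $r\mapsto\Vol\{z:\|z\|\le r\}$ takes all values in $[0,1]$. No triangle inequality is assumed. We put
\[
\cV(z):=\Vol\{y:\|y\|\le\|z\|\},\qquad B(b):=\{z:\cV(z)\le b\}.
\]
For uniform $z$ the value $\cV(z)$ is uniform in $[0,1]$. So the ball $B(b)$ is symmetric and has volume $\min\{b,1\}$.

\paragraph{Edge probabilities.}
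For constants $\alpha\in(1,\infty]$ and $c_L,c_U>0$ we require
\[
c_L\,\kappa_{uv}(x_u-x_v)\le p_{uv}\le c_U\,\kappa_{uv}(x_u-x_v),\quad
\kappa_{uv}(z):=\min\Big\{1,\frac{w_uw_v}{n\cV(z)}\Big\}^{\alpha}.
\]
For $\alpha=\infty$, the function $\kappa_{uv}$ is the indicator of $B(w_uw_v/n)$. In all cases $\int\kappa_{uv}=O(w_uw_v/n)$.

\paragraph{Power Law Weights.}
Let $\beta\in(2,3)$ and $w_0>0$ be constants. We require that $w_n\ge w_0$, and that for every $\eta>0$ there are $c_1,c_2>0$ with
\[
c_1\,n\,w^{1-\beta-\eta}\le\#\{v:w_v\ge w\}\le c_2\,n\,w^{1-\beta+\eta}.
\]
The upper bound is required for all $w\ge w_n$, and the lower bound for $w_n\le w\le\sqrt n$.\footnote{In~\cite{LT} the lower bound may stop earlier. Our version holds for $w_k=(n/k)^{1/(\beta-1)}$, and w.h.p.\ for independent Pareto weights.} Let $\tau:=\min\{\alpha-1,(\beta-2)/2\}$. Then there is a constant $\gamma>1/2$ such that
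\begin{equation}\label{eqW}
w_k\ge\min\{\sqrt n,\ \Omega((n/k)^\gamma)\}\ \text{ for all }k,\qquad \sum_v w_v^{1+\tau}=O(n),\qquad w_1=o(n).
\end{equation}

\subsection{The Cost of a Geometric Cut}
Fix a measurable set $A\subseteq\T^d$ and a family $S=(S_v)_{v\in V}$ of measurable sets. To separate the vertices in $A$ from those in $A^c$, we may delete every $v$ with $x_v\in S_v$, and then one endpoint of each remaining edge between $A$ and $A^c$. Up to a constant factor, the following quantity bounds the expected number of deletions.

\begin{definition}
Let
\[
\cost(A,S):=\sum_{v\in V}\Vol(S_v)+\sum_{u,v\in V}\int_{A\setminus S_u}\int_{A^c\setminus S_v}\kappa_{uv}(x-y)\,dy\,dx ,
\]
let $\cost(A):=\inf_S\cost(A,S)$, and let $\Phi:=\inf\{\cost(A):\frac13\le\Vol(A)\le\frac23\}$.
\end{definition}

The number $\Phi$ is deterministic. It depends only on the weights, on $\alpha$ and on the geometry.

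\subsection{Notation}
We write $\tw(G)$ for the treewidth of $G$, and $|t|_T$ for the distance from $t\in\mathbb R$ to the nearest integer. The product of the counting measure on $V$ and the volume is denoted by $\nu$. For $A\subseteq\T^d$ we put
\[
h_A(z):=\Vol(A\triangle(A+z)).
\]
This function is continuous, symmetric and subadditive. Its mean is $2\Vol(A)\Vol(A^c)$, which is at least $4/9$ if $\frac13\le\Vol(A)\le\frac23$. We always assume that $n$ is large. Constants never depend on $d$ or $\|\cdot\|$ unless we say that these are fixed.

\section{Our Results}\label{secResult}
In the main theorem, the dimension and the distance function are arbitrary and may vary with $n$.

\begin{theorem}[Main Theorem]\label{thmMain}
W.h.p.\ the giant of $G$ has $\Omega(n)$ vertices. Moreover:
\begin{enumerate}[(i)]
\item For every $\delta>0$ there is $c>0$ such that w.h.p.\ the following holds. For every $T\subseteq V$ with $|T|\le c\Phi$, some component of $G-T$ contains all but at most $\delta n$ vertices of the giant.
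\item W.h.p.\ $\tw(G)=O(\Phi)$.
\end{enumerate}
In particular, w.h.p.\ $\tw(G)=\Theta(\Phi)$, and the smallest vertex set whose removal leaves no component with more than half of the giant has size $\Theta(\Phi)$.
\end{theorem}

As in~\cite{LT}, a \emph{$(\delta,\eta)$-cut} of the giant is a partition of it into two sets of at least $\delta n$ vertices with at most $\eta n$ edges between them. The model has \emph{small separators} if there is $\delta>0$ such that for all $\eta>0$, w.h.p.\ the giant has a $(\delta,\eta)$-cut. It is \emph{robust} if for all $\delta>0$ there is $\eta>0$ such that w.h.p.\ the giant has no such cut. For $0<b\le1$ let
\[
\lambda(b):=\inf_{k\in\mathbb Z^d\setminus\{0\}}\ \frac1b\int_{B(b)}\big(1-\cos(2\pi k\cdot z)\big)\,dz .
\]
This is the gap between $1$ and the largest non-trivial Fourier coefficient of the uniform distribution on $B(b)$.

\begin{theorem}[Fourier Criterion]\label{thmFourier}
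Fix $d$ and $\|\cdot\|$. The model has small separators if and only if $\lim_{b\to0}\lambda(b)=0$. It is robust if and only if $\liminf_{b\to0}\lambda(b)>0$.
\end{theorem}

So the answer does not depend on $\alpha$, $\beta$ or the weights. The Boolean connection rules proposed in~\cite{LT} are a special case, since every formula of minima and maxima can be written as a minimum of maxima.

\begin{corollary}\label{corBool}
Fix $d$ and a non-empty family $\mathcal I$ of non-empty subsets of $\{1,\dots,d\}$, and let $\|z\|=\min_{I\in\mathcal I}\max_{i\in I}|z_i|_T$. If the sets of minimum size in $\mathcal I$ have a common element, then the model has small separators. Otherwise it is robust.
\end{corollary}

Singletons $I$ give the theorem of~\cite{LT}. The arXiv version of~\cite{KRS} treats formulas in which each coordinate occurs once, and states that all of them are robust except those of the form $\max\{|z_i|_T,\,\cdot\,\}$. This needs a correction when the sets $I$ have different sizes. For $\|z\|=\min\{|z_1|_T,\max\{|z_2|_T,|z_3|_T\}\}$, the second term contributes only an $O(r)$ fraction of the ball of radius $r$, and a cut across the first coordinate is crossed by $o(n)$ edges.

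\begin{corollary}\label{corEu}
Fix $d$, let $\|\cdot\|$ be the euclidean distance, and let $w_k=\Theta((n/k)^{1/(\beta-1)})$. Put
\[
\zeta:=\max\Big\{1-\frac1d,\ \ 2-\alpha,\ \ \frac{3-\beta}{2-(\beta-1)/\alpha}\Big\}.
\]
If exactly one of the three terms attains the maximum, then w.h.p.\ $\tw(G)=\Theta(n^\zeta)$. In any case, w.h.p.\ $\tw(G)$ is $\Omega(n^\zeta)$ and $O(n^\zeta\log^3n)$.
\end{corollary}

\section{Proof Outline}\label{secOutline}
\paragraph{The lower bound.}
Most of the work is to show that a Poisson subgraph $H$ on the heavy vertices has a dominant component with probability $1-e^{-\Omega(\Phi)}$. Thinning then shows that this component survives the deletion of any $c\Phi$ vertices, and a separate argument attaches the light vertices.

We sort the heavy vertices into levels whose sizes halve from one level to the next. Since $\beta<3$, the expected number of neighbours on the next level grows geometrically. Thus almost every vertex has a \emph{parent} there, and following parents leads to a \emph{root}. We stop at a level with only $c'\Phi$ vertices, for a small constant $c'$, so there should be few roots.

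We now group the known roots into classes that are known to be connected. Each position has a conditional distribution for the class to which its parents lead. If no class dominates, then these distributions induce a cut of the ground space. This cut costs $\Omega(\Phi)$, so an unused edge crosses it. With constant probability, the paths from its endpoints merge two classes or reveal a new root. As there are few roots, this cannot happen often.

The obstacle is that a vertex without a parent is also a root. In the range of probabilities that we need, whole levels may be missing in some regions. The procedure is also drawn to such regions, because they are where classes fail to meet. We control them by a single supermartingale for all levels (Lemma~\ref{lemLoss}).

\paragraph{The upper bound.}
To bound the treewidth we must separate every vertex set, including those that sit in a tiny region. A cheap set $A$ defines a pseudometric $h_A(x-y)$, whose balls of radius $R$ have volume $O(R)$ by Kneser's theorem. Such a ball can be cut out and broken up by $O(1/R)$ random translates of $A$. Each translate costs $O(R\Phi)$ inside the ball, so the total is $O(\Phi)$ at every scale.

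\section{Preliminaries and Tools}\label{secTools}
\subsection{Tools}
Besides Chernoff bounds we use the following standard facts.
\begin{enumerate}[(F1)]
\item If a counting process has final value $N$ and its compensator has final value $\Lambda$, then $\Pr[N>2\Lambda+x]\le e^{-x}$. Indeed, $e^{N-(e-1)\Lambda}$ is a supermartingale. This includes sums of indicators, where $\Lambda$ is the sum of their conditional probabilities.
\item Efron--Stein inequality~\cite{BLM}. If $Z$ is a function of independent variables, and $Z^{(i)}$ is its value after resampling the $i$-th one, then $\operatorname{Var}Z\le\frac12\sum_i\Ex[(Z-Z^{(i)})^2]$.
\item Mecke formula and Harris inequality~\cite{LP}. For a Poisson process $\Pi$ with intensity $\mu$, the expected sum of $f(a_1,\dots,a_k,\Pi\setminus\{a_1,\dots,a_k\})\ge0$ over tuples of distinct points is $\int\Ex f(a_1,\dots,a_k,\Pi)\,d\mu^k$. Bounded decreasing functions of $\Pi$ are positively correlated.
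\item Kneser's theorem~\cite{Kneser}. Non-empty compact sets $X,Y\subseteq\T^d$ satisfy $\Vol(X+Y)\ge\min\{1,\Vol(X)+\Vol(Y)\}$.
\item Treewidth and separators~\cite{Reed}. Let $k$ be the least number such that for every $W\subseteq V$ one can delete at most $k$ vertices so that no component contains more than $|W|/2$ vertices of $W$. Then $k-1\le\tw(G)\le4k$.
\end{enumerate}

The first lemma says that small sets are incident to few edges.

\begin{lemma}\label{lemDeg}
There is $C_0$ such that for every constant $\Delta\ge1$, w.h.p.\ all $T\subseteq V$ satisfy $\sum_{v\in T}\deg(v)\le\Delta|T|+C_0\Delta^{-\tau}n$.
\end{lemma}
\begin{proof}
Let $Z:=\sum_v\max\{0,\deg(v)-\Delta\}$. Given $x_v$, the degree of $v$ is a sum of independent indicators with mean $O(w_v)$, so $\Ex[\deg(v)^2]=O(w_v^2)$. By Jensen's inequality and~\eqref{eqW},
\[
\Ex Z\le\Delta^{-\tau}\sum_v\Ex[\deg(v)^{1+\tau}]=O(\Delta^{-\tau}n).
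\]
Resample $x_v$ together with the coins for the pairs $uv$ with $u<v$. This changes $Z$ by at most twice the larger of the old and the new degree of $v$. So (F2) gives $\operatorname{Var}Z=O(\sum_vw_v^2)=o(n^2)$, and Chebyshev's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lemPhi}\hfill
\begin{enumerate}[(i)]
\item Let $W$ be a set of $m$ vertices, and let $C\subseteq\T^d$ have positive volume. Suppose that $\kappa_{uv}\ge\kappa_0$ on $C$ for all $u,v\in W$, and that $h_A$ has mean at least $h$ on $C$ whenever $\frac13\le\Vol(A)\le\frac23$. Then $\Phi\ge\frac12mh\min\{1,\kappa_0m\Vol(C)\}$.
\item We have $n^{\Omega(1)}\le\Phi\le n$.
\item If $0<\rho\le\Vol(A)\le1-\rho$, then $\cost(A)\ge\rho\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $s:=\sum_v\Vol(S_v)$. The pairs in $(W\times A)\times(W\times A^c)$ whose positions differ by an element of $C$ have measure at least $m^2\Vol(C)h/2$. Removing the sets $S_v$ destroys measure at most $sm\Vol(C)$. Hence
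\[
\cost(A,S)\ge s+\kappa_0m\Vol(C)\max\{0,mh/2-s\},
\]
which implies the claim.

(ii) For the lower bound, apply (i) to $C=\T^d$ and the $n^{\Omega(1)}$ vertices of weight at least $\sqrt n$. For the upper bound, take $S_v=\T^d$.

(iii) The cost is invariant under translations and complements, and $\cost(A\cup A')\le\cost(A)+\cost(A')$. We may assume $\Vol(A)<1/3$. By averaging, any set of volume below $1/3$ gains volume at least $2\rho/3$ from a suitable translate of $A$. So some union of at most $1+1/(2\rho)\le1/\rho$ translates has volume in $[\frac13,\frac23]$.
\end{proof}

We also need a dual description of the cost. Given $A,U\subseteq\T^d$ and $V'\subseteq V$, let $\Omega_1:=V'\times(A\setminus U)$ and $\Omega_2:=V'\times(A^c\setminus U)$. A \emph{flow} is a measurable function $\phi\ge0$ on $\Omega_1\times\Omega_2$ with $\phi((u,x),(v,y))\le\kappa_{uv}(x-y)$ whose marginals $\int\phi(a,\cdot)\,d\nu$ and $\int\phi(\cdot,b)\,d\nu$ are at most $1$. Its \emph{value} is $|\phi|:=\iint\phi\,d\nu\,d\nu$.

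\begin{lemma}\label{lemFlow}
There is a flow with $3|\phi|\ge\cost(A)-|V\setminus V'|-n\Vol(U)$.
\end{lemma}
\begin{proof}
The flows form a closed, bounded, convex subset of $L^2$, so there is one of maximum value. The points whose marginal equals $1$ have measure at most $2|\phi|$. On almost all pairs of other points we have $\phi=\kappa$. Otherwise all three constraints would have slack $\eps>0$ on a set of positive measure, and we could add $\eps/n$ there. Now let $S$ consist of the points with marginal $1$, of $V\times U$, and of $(V\setminus V')\times\T^d$. Then $\cost(A,S)\le2|\phi|+n\Vol(U)+|V\setminus V'|+|\phi|$.
\end{proof}

\subsection{Level-Wise Sampling}\label{secLevels}
Let $p_0:=\min\{c_L,1/2\}$ and $V_j:=\{v:2^{-j-1}n<v\le2^{-j}n\}$. By~\eqref{eqW} there is a constant $c_3>0$ such that
\[
w_uw_v/n\ge b_j:=\min\{1,c_34^{\gamma j}/n\}\qquad\text{for all }u,v\le2^{-j+1}n.
\]
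Two such vertices are adjacent with probability at least $p_0$ if their positions differ by an element of $B_j:=B(b_j)$. Put
\[
m_j:=2^{-j}n/200,\qquad D_j:=p_0m_jb_j=\min\{p_0m_j,\ c_42^{(2\gamma-1)j}\},
\]
where $c_4:=p_0c_3/200$. We call constants $\rho\in(0,1/300)$ and $j_0\in\mathbb N$ \emph{admissible} if
\[
\sum_{j\ge j_0}\exp\big(-c_42^{(2\gamma-1)j}/4\big)\le\xi/2,\qquad\text{where }\xi:=p_0\rho^2/1000 .
\]
Since $\gamma>1/2$, for every $M>0$ the pair $(2^{-Mj_0},j_0)$ is admissible if $j_0$ is large enough. We fix an admissible pair. Vertices $v\le2^{-j_0}n$ are \emph{heavy} and all others are \emph{light}.

Let $\sigma:=2^{-j_0}/100$ and $q:=\lceil c_5\Phi\rceil$. Choose $J$ with $\rho^2q/200<m_J\le\rho^2q/100$, and let $V':=\{v:v>2^{-J}n\}$. We take the constant $c_5>0$ so small that $J>j_0$ and
\begin{equation}\label{eqq}
(8\cdot2^{j_0}+2)\rho^2q\le\rho\Phi/2,\qquad 20q\le\sigma^2p_0\rho\Phi/6 .
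\end{equation}
Note that $|V\setminus V'|\le2\rho^2q$. Since $m_J=n^{\Omega(1)}$, we also have
\begin{equation}\label{eqxi}
\sum_{j=j_0}^Je^{-D_j/4}\le\xi .
\end{equation}

We define an auxiliary random graph $H$, in which all choices are independent.
\begin{itemize}
\item The \emph{seeds} form a Poisson process on $V'\times\T^d$ with intensity $\sigma\nu$. Each pair of seeds $(u,x)$, $(v,y)$ has a uniform label in $[0,1]$, and is an edge if the label is at most $p_0\kappa_{uv}(x-y)$.
\item There are two \emph{ladders}, each with levels $j_0,\dots,J$. Level $j$ is a Poisson process of intensity $m_j$ on $\T^d\times[0,1]$. The two coordinates of a point are its position and its \emph{stamp}.
\item Consider points on levels $j-1$ and $j$ of the same ladder. If their positions differ by an element of $B_j$, then they are adjacent with probability $p_0$. Seeds are joined to level $j_0$ of both ladders by the same rule, using $B_{j_0}$.
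\end{itemize}
The \emph{parent} of a ladder point is its neighbour with the smallest stamp on the next level. Likewise, a seed has a parent in each ladder in which it has a neighbour. A ladder point without a parent is a \emph{root}; this includes all of level $J$. A \emph{probe} is an additional vertex with a uniform position that is joined to level $j_0$ of the first ladder in the same way as a seed. Probes are not part of $H$.

\subsection{Uncovering Procedure}\label{secProc}
\paragraph{Searches and runs.}
A \emph{search} finds the parent on level $j$ of a vertex $y$, as follows. We raise a threshold $s$ continuously from $0$ to $1$. When $s$ passes the stamp of a known point of level $j$, we check whether that point is adjacent to $y$. At the same time we look for unknown neighbours of $y$ with stamp $s$. We stop at the first neighbour. Unknown points that are not adjacent to $y$ remain unknown.

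A \emph{run} from a seed or a probe searches for its parent, then for the parent of that point, and so on. It stops if a search fails, if it reaches level $J$, or if it reaches a previously known point. In the last case all further ancestors are already known. So unless its first search fails, a run \emph{ends} in a root. We will never search twice from the same vertex in the same ladder.

Fix a ladder. By Poisson thinning, the unknown points of level $j$ always form a Poisson process with some intensity $m_jr_j(z,s)$. Initially $r_j=1$. A search from position $x$ that stops at threshold $s$ multiplies $r_j$ by $1-p_0$ on $(x+B_j)\times[0,s]$. Let $N_j$ be the counting measure of the positions of the known points on level $j$. Its compensator is the measure
\[
\mu_j(dz):=m_j\Big(\int_0^1(1-r_j(z,s))\,ds\Big)dz\le m_j\,dz .
\]
A new search on level $j$ from position $x$ fails with probability $e^{-D_j}L_j(x)$, where
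\[
L_j(x):=(1-p_0)^{N_j(x+B_j)}\,e^{p_0\mu_j(x+B_j)} .
\]
The \emph{hole} $U_j$ is the set of all $x$ for which $L_j(x)$ has reached $e^{D_j/2}$ at some time so far. A \emph{loss} is a failed search that starts at a ladder point, or at a seed or probe outside of $U_{j_0}$.

\paragraph{Rounds.}
The procedure has $q$ rounds, and each round has its own two independent probes. We maintain a partition of the known roots into \emph{classes}, each of which lies in one component of $H$. A new root forms a class by itself.

At the start of a round, we abort if $\sum_jm_j\Vol(U_j)>\rho^2q/50$ in one of the ladders. Otherwise, let $P^\ell_x(c)$ be the conditional probability that a run in ladder $\ell$ from a new vertex at position $x$ ends in the current class $c$. The \emph{regions}
\[
Q_c:=\{x:P^1_x(c)\ge1-\rho\}
\]
are disjoint. There are two kinds of rounds.

\paragraph{Test round.}
If some region has volume at least $1-\rho$, we perform runs from the two probes.

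\paragraph{Merging round.}
Otherwise we choose a set $A$ with $\rho\le\Vol(A)\le1-\rho$ that splits no region. If some region has volume at least $\rho$, we take that region. If not, we add regions one at a time, and then a part of the remaining torus, until the volume is in $[\rho,2\rho]$.

Let $U$ be the union of the holes $U_{j_0}$ of the two ladders. Since we did not abort, $n\Vol(U)\le8\cdot2^{j_0}\rho^2q$. By Lemma~\ref{lemPhi}(iii), Lemma~\ref{lemFlow} and~\eqref{eqq}, we can choose a flow $\phi$ with $|\phi|\ge\rho\Phi/6$.\footnote{The choice can be made measurable. Restrict a fixed countable $L^1$-dense family of functions on $(V\times\T^d)^2$ that satisfy the flow constraints to $\Omega_1\times\Omega_2$, and take the first that is large enough. The first inequality in~\eqref{eqq} may be assumed to be strict.} A pair of seeds $(a,b)\in\Omega_1\times\Omega_2$ is \emph{eligible} if its label is at most $p_0\phi(a,b)$. Eligible pairs are edges of $H$. Put
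\[
M:=\sigma^2p_0|\phi|\ge20q .
\]
If fewer than $M/4$ eligible pairs avoid the seeds chosen in earlier rounds, we abort. Otherwise we choose one of these pairs $(a,b)$ uniformly, and perform one run in each ladder.
\begin{itemize}
\item If $a$ or $b$ lies in no region, then both runs start from that seed.
\item Otherwise $a$ and $b$ lie in the regions of two different classes. The run in the second ladder starts from $b$. It ends in one of the two classes, say $c$, with probability at most $1/2$. The run in the first ladder starts from the seed that lies in $Q_c$.
\end{itemize}
If the runs end in two different old classes, we merge these classes. They are connected in $H$, either through a seed or through the edge $ab$.

\section{Proof of Theorem~\ref{thmMain}}\label{secProof}
\subsection{The Auxiliary Graph}
In this subsection and the next, constants may depend on $\rho$ and $j_0$. Our first goal is the following lemma.

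\begin{lemma}\label{lemH}
With probability $1-e^{-\Omega(q)}$, the graph $H$ has a component that contains the parent of a probe with conditional probability at least $1-20\rho$.
\end{lemma}

We need two auxiliary lemmas. The first shows that the procedure cannot find many holes, even though it chooses its starting points adaptively.

\begin{lemma}\label{lemLoss}
Fix a ladder. With probability at least $1-3e^{-\xi q}$, at the end of the procedure $\sum_jm_j\Vol(U_j)\le\rho^2q/50$, and there have been at most $\rho^2q/10$ losses.
\end{lemma}
\begin{proof}
We let time pass with the thresholds of the successive searches. Let $\hat L_j(x)$ be the process $L_j(x)$, frozen when it reaches $e^{D_j/2}$. With $a_j:=e^{-D_j/4}$, define
\[
Y_j(x):=1-a_j+a_j\hat L_j(x),\qquad Z:=\exp\Big(\sum_{j=j_0}^J\frac1{b_j}\int_{\T^d}\log Y_j(x)\,dx\Big).
\]
Initially $Z=1$. We claim that $Z$ is a supermartingale.\footnote{This is an adaptive form of Finner's generalisation of H\"older's inequality~\cite{Finner}.} Let $\theta_j(x):=p_0a_jL_j(x)/Y_j(x)\in[0,1)$ for $x\notin U_j$, and $\theta_j(x):=0$ for $x\in U_j$. Let $\bar\theta_j(z)$ be the mean of $\theta_j$ on $z+B_j$.

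Between discoveries, $d\log Y_j(x)=\theta_j(x)\,d\mu_j(x+B_j)$. As $B_j$ is symmetric and has volume $b_j$, this gives $d\log Z=\sum_j\int\bar\theta_j(z)\,d\mu_j(dz)$. When a point is discovered at position $z$ on level $j$, the value $Y_j(x)$ is multiplied by $1-\theta_j(x)$ for all $x\in z+B_j$. By Jensen's inequality, $Z$ is then multiplied by
\[
\exp\Big(\frac1{b_j}\int_{z+B_j}\log(1-\theta_j(x))\,dx\Big)\le1-\bar\theta_j(z).
\]
Since $\mu_j$ is the compensator of $N_j$, the expected decrease from the jumps is at least the continuous increase. This proves the claim. Hence the final value satisfies $\log Z\le\xi q$ with probability at least $1-e^{-\xi q}$.

Next we bound $Z$ from below. On $U_j$ we have $\log Y_j\ge D_j/4$. If $N_j(x+B_j)=0$, then $\log Y_j(x)\ge0$. There are at most $2q$ runs, and each discovers at most one point per level. So the remaining $x$ have volume at most $2qb_j$, and they satisfy $\log Y_j(x)\ge-2a_j$. With~\eqref{eqxi} we obtain
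\[
\log Z\ge\frac{p_0}4\sum_jm_j\Vol(U_j)-4\xi q .
\]
Thus $\log Z\le\xi q$ implies $\sum_jm_j\Vol(U_j)\le20\xi q/p_0=\rho^2q/50$.

It remains to count losses. A search on level $j$ from outside of $U_j$ fails with conditional probability at most $e^{-D_j/2}$. These probabilities sum to at most $2\xi q$. By (F1), with probability at least $1-e^{-\xi q}$ there are at most $5\xi q$ such losses.

Every other loss starts at a point of some level $j-1$ that was in $U_j$ at the moment of its discovery. Holes only grow, and $\mu_{j-1}\le2m_j\,dz$. So the number of such discoveries has compensator at most $2\sum_jm_j\Vol(U_j)\le\rho^2q/25$. By (F1), this number is at most $2\rho^2q/25+\xi q$, up to a further failure probability $e^{-\xi q}$. In total there are at most $2\rho^2q/25+6\xi q\le\rho^2q/10$ losses.
\end{proof}

The second lemma shows that we do not run out of edges.

\begin{lemma}\label{lemSeeds}
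The procedure aborts for lack of eligible pairs with probability at most $e^{-q}$.
\end{lemma}
\begin{proof}
First fix a flow $\phi$, and let $X$ be the number of eligible pairs, so that $\Ex X=M$. We follow the proof of Janson's inequality~\cite{Janson}. If we add a seed at $a$, then the number $X_a$ of eligible pairs that it forms with the other seeds has mean at most $1$. For $\theta\ge0$, the Mecke formula gives
\[
\Ex[Xe^{-\theta X}]=\iint\sigma^2p_0\phi(a,b)\,\Ex\big[e^{-\theta(X+1+X_a+X_b)}\big]\,\nu(da)\,\nu(db).
\]
Given the seeds, $X$ and $X_a+X_b$ are independent, and the conditional expectations of $e^{-\theta X}$ and $e^{-\theta(X_a+X_b)}$ decrease when seeds are added. By the inequalities of Harris and Jensen, the right hand side is at least $Me^{-3\theta}\Ex[e^{-\theta X}]$. Integrating over $\theta\in[0,1/3]$ yields $\log\Ex[e^{-X/3}]\le-(1-1/e)M/3$. Hence
\begin{equation}\label{eqJanson}
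\Pr[X<M/4]\le e^{-M/8}\le e^{-5q/2}.
\end{equation}

In the procedure, the flows depend on the seeds chosen earlier. Each seed starts at most one run per ladder. So we may generate its edges to that ladder at this moment, from random bits that are reserved for the round. Condition on these bits, on the ladders and on the probes. Then the flow $\phi_l$ of the $l$-th merging round and its value $M_l$ are deterministic functions of the previously chosen pairs $e_1,\dots,e_{l-1}$.

Given the seeds and their labels, a sequence $e_1,\dots,e_i$ of disjoint pairs can only be chosen if each $e_l$ is eligible for $\phi_l$. In that case it is chosen with probability at most $\prod_{l\le i}4/M_l$. We sum over all such sequences after which we abort, and apply the Mecke formula. The remaining seeds then form an independent Poisson process, to which~\eqref{eqJanson} applies. So we abort in merging round $i+1$ with probability at most
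\[
e^{-5q/2}\int\prod_{l\le i}\frac{4\sigma^2p_0\phi_l(e_l)}{M_l}\,d\nu^{2i}\le4^ie^{-5q/2}.
\]
The sum over $i<q$ is at most $e^{-q}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemH}]
The two levels $J$ contain $2m_J\le\rho^2q/50$ points in expectation. By a Chernoff bound and the two previous lemmas, the following holds with probability $1-e^{-\Omega(q)}$. The procedure does not abort, and the number $R$ of losses plus the number of points on the levels $J$ is at most $(\frac15+\frac1{25})\rho^2q<\rho^2q/4$.

We now condition on the seeds and their labels, and uncover only the ladders and the probes. Call a merging round \emph{productive} unless both runs end in the same old class. In a productive round we incur a loss, discover a point on level $J$, or merge two classes. Here we use that the chosen seeds lie outside of $U$. There are at most $R$ known roots, and thus at most $R$ merges. So at most $2R<\rho^2q/2$ rounds are productive.

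The two runs of a merging round are conditionally independent, because they use different ladders. If they start from a position $x$ in no region, then they end in the same old class with probability $\sum_cP^1_x(c)P^2_x(c)<1-\rho$. In the other case, with probability at least $(1-\rho)/2$ the first run ends in $c$ and the second does not. So each merging round is productive with conditional probability at least $\rho$. By a Chernoff bound for the first $\lceil\rho q\rceil$ merging rounds, with probability $1-e^{-\Omega(q)}$ there are fewer than $\rho q$ merging rounds.

Call a round \emph{bad} unless both of its probes have parents and these lie in the same component of $H$. Consider a test round with $\Vol(Q_c)\ge1-\rho$. Parents do not depend on the order of uncovering, so each of the two runs ends in $c$ with probability at least $(1-\rho)^2$. Hence the round is bad with conditional probability at most $4\rho$. By (F1), with probability $1-e^{-\Omega(q)}$ at most $9\rho q$ test rounds are bad. Altogether, the probability of at least $10\rho q$ bad rounds is $e^{-\Omega(q)}$.

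On the other hand, condition on a graph $H$ that violates the lemma. The probes are independent of $H$ and of each other, so each of the $q$ rounds is bad independently with probability at least $20\rho$. Then at least $10\rho q$ rounds are bad with probability at least $1/2$. So $H$ violates the lemma with probability $e^{-\Omega(q)}$.
\end{proof}

\subsection{Heavy Vertices}
\begin{lemma}\label{lemHeavy}
For every admissible pair $(\rho,j_0)$ there is $c>0$ such that w.h.p.\ the following holds. For every $T\subseteq V$ with $|T|\le c\Phi$, some component of $G-T$ contains all but a $100\rho$ fraction of the heavy vertices.
\end{lemma}
\begin{proof}
Fix a set $X$ that consists of $\lceil|V_j|/4\rceil$ vertices of each $V_j$, $j_0\le j\le J$. Let $V^*$ be the set of the other heavy vertices. Let $\hat H$ be defined like $H$, but with all intensities doubled, and attach the vertices of $V^*$ to it as probes.

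We first embed this graph into $G$. Assign the points of level $j$ to vertices in $X\cap V_j$. Assign each seed $(v,x)$ with $v\in V_i$ to a vertex in $X\cap V_{\max\{i+1,j_0\}}$, whose weight is at least $w_v$. The expected number of points for $X\cap V_j$ is at most $2^{-j}n/25$, and $2^{-J}n=n^{\Omega(1)}$. So w.h.p.\ we can assign distinct vertices to all points, using only their numbers and types. Given this information, the positions are independent and uniform. Every edge is at least as likely in $G$ as in $\hat H$, by the choice of $b_j$ and because $\kappa_{uv}$ is increasing in the weights. Thus there is a coupling in which w.h.p.\ $\hat H$ and its probes form a subgraph of $G$.

Keep each vertex of $\hat H$ independently with probability $1/2$. The result is distributed as $H$. Let $\mathcal E$ be the event that no component of $H$ contains the parents of at least $(1-40\rho)|V^*|$ vertices of $V^*$. By Lemma~\ref{lemH} and a Chernoff bound, $\Pr[\mathcal E]\le e^{-c_6q}$ for a constant $c_6>0$. We may assume that $t:=c_6q\le\rho|V^*|$.

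Let $\mathcal B$ be the event that the embedding succeeds, and that for some $T$ with $|T|\le t$ no component of $G-T$ contains $(1-41\rho)|V^*|$ vertices of $V^*$. On $\mathcal B$, choose such a $T$ before the thinning. With probability at least $2^{-t}$ the thinning removes all vertices of $T$ from $\hat H$. Then $H\subseteq G-T$, so $\mathcal E$ holds. Hence $\Pr[\mathcal B]\le2^te^{-c_6q}=o(1)$.

Finally, apply this to two disjoint choices of $X$. The two sets $V^*$ cover all heavy vertices, and they share about half of them. As $\rho<1/300$, the two resulting components of $G-T$ intersect. So they coincide, and they miss at most an $82\rho$ fraction of the heavy vertices.
\end{proof}

Taking $T=\emptyset$ shows that w.h.p.\ the giant has $\Omega(n)$ vertices.

\subsection{Light Vertices}
\begin{proof}[Proof of Theorem~\ref{thmMain}(i)]
Fix $\delta\in(0,1)$. For a large $j_0$ we put
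\[
\eps:=2^{-j_0},\qquad K:=\lceil C_\delta/\eps\rceil,\qquad\Delta:=\lceil(C_0K/\delta)^{1/\tau}\rceil,\qquad\rho:=\eps^{2+1/\tau}.
\]
The constant $C_\delta$ is chosen below and does not depend on $j_0$. We take $j_0$ so large that $(\rho,j_0)$ is admissible and $101\rho K(\Delta+1)\le\delta$.

Consider the subgraph induced by the light vertices. In each of its components with more than $K$ vertices, fix a rooted spanning tree. Split this tree into edge-disjoint subtrees with between $K$ and $3K$ edges, by repeatedly removing branches at a lowest vertex that has at least $K$ edges below it. We call these subtrees \emph{pieces}. A piece \emph{owns} the lower endpoints of its edges. Thus it owns at least $K$ vertices, no vertex is owned twice, and there are at most $n/K$ pieces.

Let $b:=w_0^2/n$ and $B:=B(b)$. A piece is \emph{anchored} if it owns a vertex $v$ that has a heavy neighbour in $x_v+B$. We claim that w.h.p.\ at most $3\delta n/K$ pieces are not anchored.

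Let $N(y)$ be the number of light vertices $v$ with $y\in x_v+B$. Then $\int N^2=\sum_{u,v}\Vol((x_u+B)\cap(x_v+B))$. The diagonal terms equal $b$. The terms of distinct unordered pairs are pairwise independent, are at most $b$, and have mean $b^2$. By Chebyshev's inequality, w.h.p.\ $\int N^2\le C_1$ for a constant $C_1$. Condition on the light subgraph and its positions, and assume this bound.

Define $N_P$ like $N$, counting only the vertices owned by the piece $P$. Since $\sum_P\int N_P^2\le C_1$, all but $\delta n/K$ pieces satisfy $\int N_P^2\le C_1K/(\delta n)$. For these pieces, the Cauchy--Schwarz inequality gives
\[
\Vol\{N_P>0\}\ge\frac{(Kb)^2}{\int N_P^2}=\Omega(\delta K/n).
\]
Each of the $\lfloor\eps n\rfloor$ heavy vertices anchors $P$ independently with probability at least $p_0\Vol\{N_P>0\}$. So $P$ is not anchored with probability $e^{-\Omega(\delta\eps K)}$, which is at most $\delta$ for suitable $C_\delta$. The expected number of pieces that are not anchored is therefore at most $2\delta n/K$. Resampling a heavy vertex with its edges changes this number by at most the larger value of $N$ at its two positions. By (F2) the variance is $O(n\int N^2)=O(n)$, and the claim follows. The pieces that are not anchored contain at most $12\delta n$ vertices.

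Every other light vertex of the giant lies in an anchored piece, or in a light component with at most $K$ vertices that has an edge to a heavy vertex. Call these pieces and components \emph{blocks}. Each block has at most $4K$ vertices. For each block, fix one edge to a heavy vertex; for a piece, let it start at an owned vertex. These edges are distinct.

Now let $|T|\le c\Phi$, where $c\le\rho$ is as in Lemma~\ref{lemHeavy}, and let $C$ be the component of $G-T$ given by that lemma. Let $T'$ consist of $T$ and the heavy vertices outside of $C$, so $|T'|\le101\rho n$. A block lies in $C$ unless it meets $T'$ or its fixed edge ends in $T'$. By Lemma~\ref{lemDeg}, w.h.p.\ the number of such exceptional blocks is, for all $T$, at most
\[
\sum_{v\in T'}(\deg(v)+1)\le(\Delta+1)|T'|+C_0\Delta^{-\tau}n\le2\delta n/K .
\]
Hence $C$ misses at most $12\delta n+8\delta n+|T'|\le21\delta n$ vertices of the giant. Replacing $\delta$ by $\delta/21$ proves (i).
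\end{proof}

\subsection{The Upper Bound}
For a finite measurable partition $\mathcal P$ of $\T^d$, define $\cost(\mathcal P,S)$ like $\cost(A,S)$, but integrate over all $x\notin S_u$ and $y\notin S_v$ that lie in different cells.

\begin{lemma}\label{lemCover}
With probability at least $1-2^{1-\Phi}$, the edges between different cells of $\mathcal P$ can be covered by $O(\cost(\mathcal P,S)+\Phi)$ vertices.
\end{lemma}
\begin{proof}
Let $X$ be the number of vertices with $x_v\in S_v$. Let $Y$ be the size of a maximum matching among the edges between different cells that avoid these vertices. There is a cover of size $X+2Y$. We have $\Ex[2^X]\le e^{\cost(\mathcal P,S)}$. Moreover, $2^Y$ is at most the number of matchings, and vertex-disjoint edges occur independently. So $\Ex[2^Y]\le e^{c_U\cost(\mathcal P,S)}$. Markov's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}(ii)]
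Fix $A$ and $S$ with $\frac13\le\Vol(A)\le\frac23$ and $\cost(A,S)\le2\Phi$. Write $h:=h_A$ and $s_v:=\Vol(S_v)$. In this proof, balls refer to the pseudometric $h(x-y)$.

The compact set $\{h\le1/4\}$ has volume less than $1$, since $h$ has mean at least $4/9$. For $R\le1/4$, it contains the sum of $\lfloor1/(4R)\rfloor$ copies of $\{h\le R\}$. So (F4) gives
\begin{equation}\label{eqBall}
\Vol\{h\le R\}\le8R,
\end{equation}
and for $R>1/4$ this is trivial. Let $t_{uv}(z)$ be the volume of all $x\notin S_u$ such that $x-z\notin S_v$ and exactly one of $x$ and $x-z$ lies in $A$. Then
\begin{equation}\label{eqt}
h(z)\le s_u+s_v+t_{uv}(z),\qquad\sum_vs_v+\sum_{u,v}\int\kappa_{uv}t_{uv}\le4\Phi .
\end{equation}

\emph{Cutting a ball.} We use a random radius, as in the region growing technique~\cite{LR}. Fix a centre $x_0$ and $R\le1$, and put $g(x):=h(x-x_0)$ and $m:=\lceil8/R\rceil$. Draw $\omega=(r,z_1,\dots,z_m)$ uniformly from $[R,2R]\times(\T^d)^m$. Let $\mathcal P^\omega$ consist of the outer cell $\{g>r\}$ and of the cells into which the sets $A+z_i$ divide $\{g\le r\}$. Let
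\[
S_v^\omega:=\{|g-r|\le s_v\}\cup\bigcup_{i\le m}\big((S_v+z_i)\cap\{g\le2R\}\big).
\]
By~\eqref{eqBall}, the expected volume of $S^\omega_v$ is at most
\[
8(2R+s_v)\min\{1,2s_v/R\}+16Rms_v=O(s_v).
\]
Suppose that $x\notin S_u^\omega$ and $y\notin S_v^\omega$ lie in different cells. Then one of them lies in $\{g\le2R\}$. If exactly one of them is in the outer cell, then $r$ lies in a fixed interval of length at most $h(x-y)-s_u-s_v\le t_{uv}(x-y)$. Otherwise they are separated by some $A+z_i$, with $x\notin S_u+z_i$ and $y\notin S_v+z_i$. So for fixed $x,y$ the probability of this situation is at most $(1/R+m)\,t_{uv}(x-y)$. Integrating, and using~\eqref{eqBall} and~\eqref{eqt}, we obtain
\[
\Ex_\omega[\cost(\mathcal P^\omega,S^\omega)]=O(\Phi).
\]
Thus the cost is $O(\Phi)$ for at least three quarters of all $\omega$. By Lemma~\ref{lemCover} and Markov's inequality, with probability $1-O(2^{-\Phi})$ the graph has the following property:
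\begin{quote}
$(*)$ For at least half of all $\omega$, the edges between different cells of $\mathcal P^\omega$ can be covered by $O(\Phi)$ vertices.
\end{quote}
Let $R_0$ be the smallest of the radii $1,\frac12,\frac14,\dots$ that is at least $\Phi/n$. We apply the above to each of these radii down to $R_0$ and to each centre $x_0=x_v$. For this we condition on $x_v$ and add $v$ to the cover. As $\Phi=n^{\Omega(1)}$, w.h.p.\ $(*)$ holds for all these choices. By~\eqref{eqBall} and a Chernoff bound, w.h.p.\ every ball of radius $R_0$ around a vertex also contains $O(\Phi)$ vertices. We assume both events.

\emph{Separating a set.} Let $W\subseteq V$ be non-empty. Let $R$ be the smallest of our radii such that a ball of radius $R$ around some vertex contains more than half of $W$. It exists because $h\le1$. If $R=R_0$, we delete all vertices in this ball.

Otherwise we use the partitions $\mathcal P^\omega$ for this ball. The outer cell contains less than half of $W$. Suppose that an inner cell contains more than $\frac34|W|$ vertices of $W$. By the minimality of $R$, it then contains at least $\frac3{16}|W|^2$ ordered pairs from $W$ at distance more than $R/2$. A fixed such pair is separated by none of the sets $A+z_i$ with probability at most $(1-R/2)^m\le e^{-4}$. So this happens for at most a fraction $\frac{16}3e^{-4}<\frac12$ of all $\omega$, and $(*)$ holds for some other $\omega$.

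In both cases we can delete $O(\Phi)$ vertices so that no component contains more than three quarters of $W$. Three repetitions reduce this to one half. By (F5), $\tw(G)=O(\Phi)$.
\end{proof}

The last sentence of Theorem~\ref{thmMain} follows from (i), (ii) and (F5), applied with the giant as $W$.

\section{Proof of Theorem~\ref{thmFourier}}\label{secFourier}
\begin{lemma}\label{lemFourier}
For all $1\le s\le n$,
\[
\Omega\big(\lambda(w_0^2/n)\big)\le\Phi/n\le O\big(s\sqrt{\lambda(s/n)}+s^{-\tau}\big).
\]
\end{lemma}
\begin{proof}
By Parseval's identity,
\[
h_A(z)=2\sum_{k\ne0}|\hat 1_A(k)|^2(1-\cos(2\pi k\cdot z)),\qquad\sum_{k\neq0}|\hat1_A(k)|^2=\Vol(A)\Vol(A^c).
\]
So if $\frac13\le\Vol(A)\le\frac23$, then $h_A$ has mean at least $\frac49\lambda(b)$ on $B(b)$. The lower bound follows from Lemma~\ref{lemPhi}(i) with $W=V$ and $C=B(w_0^2/n)$.

For the upper bound, let $k\ne0$ and $A:=\{x:k\cdot x\bmod1\in[0,\frac12)\}$. Then $\Vol(A)=\frac12$ and $h_A(z)=2|k\cdot z|_T\le\sqrt{1-\cos(2\pi k\cdot z)}$. With empty sets $S_v$ we get $\Phi\le\sum_{u,v}\int\kappa_{uv}h_A$. Optimising over $k$, the Cauchy--Schwarz inequality bounds the contribution of $B(s/n)$ by $ns\sqrt{\lambda(s/n)}$. As $\tau\le\alpha-1$, the integral of $\kappa_{uv}$ outside of this ball is $O\big(\frac{w_uw_v}n(\frac{w_uw_v}s)^\tau\big)$. By~\eqref{eqW} these terms sum to $O(ns^{-\tau})$.
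\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmFourier}]
Suppose that $\Phi=\Omega(n)$. Deleting one endpoint of each edge across a $(\delta,\eta)$-cut leaves no component with all but $\delta n/2$ vertices of the giant. By Theorem~\ref{thmMain}(i), w.h.p.\ this is impossible for small $\eta$. So the model is robust.

Suppose that $\Phi=o(n)$. Then w.h.p.\ some set $T$ of $o(n)$ vertices leaves no component with more than half of the giant. We can group these components into two sides, each with at least a fifth of the giant. All edges across this cut meet $T$. By Lemma~\ref{lemDeg}, for every $\eta>0$ there are w.h.p.\ at most $\eta n$ of them. So the model has small separators. Both conclusions also hold along subsequences of $n$.

By Lemma~\ref{lemFourier}, $\liminf\lambda(b)>0$ implies $\Phi=\Omega(n)$, and $\lim\lambda(b)=0$ implies $\Phi=o(n)$. For the converses, let $b_i\to0$. If $\lambda(b_i)=\Omega(1)$, take $n_i:=\lfloor w_0^2/b_i\rfloor$. Since $b\lambda(b)$ is non-decreasing, $\Phi=\Omega(n)$ along $n_i$, so the model does not have small separators. If $\lambda(b_i)\to0$, choose $n_i$ such that $s_i:=n_ib_i\to\infty$ and $s_i\sqrt{\lambda(b_i)}\to0$. Then $\Phi=o(n)$ along $n_i$, so the model is not robust.
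\end{proof}

\begin{proof}[Proof of Corollary~\ref{corBool}]
The ball of radius $r<1/2$ is the union of the boxes $\{z:|z_i|_T\le r\text{ for all }i\in I\}$, of volumes $(2r)^{|I|}$. A box with $|I|$ minimal makes up at least a $1/|\mathcal I|$ fraction of the ball, and all boxes with larger $|I|$ together make up an $O(r)$ fraction.

If $i$ lies in all sets of minimum size, then the $i$-th unit vector $k$ shows that $\lambda=O(r)$. Otherwise, for every $k\ne0$ there are an index $i$ with $k_i\ne0$ and a set $I$ of minimum size with $i\notin I$. On the box of $I$, the function $\cos(2\pi k\cdot z)$ has mean zero. Hence $\lambda\ge1/|\mathcal I|$.
\end{proof}

\section{Conclusion}
For every translation invariant geometry on the torus, the vertex separators and the treewidth of a GIRG are given up to constant factors by a deterministic optimisation problem on the ground space. For edge separators, our results decide whether the size is linear and give the lower bound $\Omega(\Phi)$, but they do not give the exact order. A hub is much cheaper to delete than to cut off, so the two orders can differ. It would be interesting to know whether the expected number of edges across the best geometric cut gives the right order for regular power laws. Another open case is $\beta\ge3$, where the ladders are no longer available and the existence of the giant itself depends on the geometry.

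\appendix
\section{Appendix: The Euclidean Distance}
\begin{proof}[Proof of Corollary~\ref{corEu}]
By Theorem~\ref{thmMain} it suffices to estimate $\Phi$. Let
\[
g:=\frac{1-1/\alpha}{2-(\beta-1)/\alpha}\le\frac12,\qquad\zeta_h:=1-g(\beta-1)=\frac{3-\beta}{2-(\beta-1)/\alpha}.
\]
The difference $\zeta_h-(2-\alpha)$ has the sign of $\alpha-(\beta-1)$. For finite $\alpha$ we have
\begin{equation}\label{eqg}
\zeta_h=\alpha(1-2g)=2-\alpha+2g(\alpha+1-\beta).
\end{equation}

For the lower bound we apply Lemma~\ref{lemPhi}(i) three times.
\begin{itemize}
\item Take $W=V$ and $C=[-\frac1{2k},\frac1{2k}]^d\subseteq B(w_0^2/n)$, with an integer $k=\Theta(n^{1/d})$. If $z$ is uniform in $C$, then $kz$ is uniform in $\T^d$. Since $h_A(kz)\le kh_A(z)$, we may take $h=4/(9k)$. This gives $\Phi=\Omega(n^{1-1/d})$.
\item For finite $\alpha$, take $W=V$, $C=\T^d$ and $\kappa_0=(w_0^2/n)^\alpha$. This gives $\Phi=\Omega(n^{2-\alpha})$.
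\item Take the $\Theta(n^{\zeta_h})$ vertices of weight at least $n^g$, and $C=\T^d$. By~\eqref{eqg} we may take $\kappa_0=n^{-\zeta_h}$, which is also valid for $\alpha=\infty$. This gives $\Phi=\Omega(n^{\zeta_h})$.
\end{itemize}

For the upper bound let $A:=\{x:0\le x_1<\frac12\}$, and let $s\le n$ run over the powers of two. Points on different sides with $\cV(x-y)\le2s/n$ both lie in a slab $\Sigma_s$ of volume $O((s/n)^{1/d})$ around the boundary of $A$. We put $\Sigma_1$ into every $S_v$, at cost $O(n^{1-1/d})$. If $\alpha\ge\beta-1$, we also put $\Sigma_s$ into $S_v$ whenever $w_v\ge s^g$. For each $s$ this costs $O((n/s)^{1-1/d}s^{\zeta_h})$.

For $\alpha=\infty$, no pair with $\kappa_{uv}>0$ remains. For finite $\alpha$, the remaining pairs with $s/n<\cV(x-y)\le2s/n$ contribute
\[
O\Big((n/s)^{1-1/d}\,s^{2-\alpha}\Big(\frac1n\sum_vw_v^\alpha\Big)^2\Big),
\]
where the sum is over the vertices for which $\Sigma_s$ was not put into $S_v$. The normalised sum is $O(1)$ if $\alpha<\beta-1$, it is $O(\log2s)$ if $\alpha=\beta-1$, and it is $O(s^{g(\alpha+1-\beta)})$ if $\alpha>\beta-1$. Using~\eqref{eqg} we obtain
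\[
\Phi=O\Big(\sum_s(n/s)^{1-1/d}\,s^{\max\{2-\alpha,\,\zeta_h\}}\,\ell(s)\Big),
\]
where $\ell(s)=\log^2(2s)$ if $\alpha=\beta-1$ and $\ell(s)=1$ otherwise. This is always $O(n^\zeta\log^3n)$. If only one term attains the maximum in the definition of $\zeta$, then the sum is dominated by $s=1$ or by $s=\Theta(n)$, and it is $O(n^\zeta)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACCFR} M.~Aizenman, J.~T. Chayes, L.~Chayes, J.~Fr\"ohlich and L.~Russo. On a sharp transition from area law to perimeter law in a system of random surfaces. \emph{Comm. Math. Phys.} 92, 1983.
\bibitem{BFK} T.~Bl\"asius, T.~Friedrich and A.~Krohmer. Hyperbolic random graphs: separators and treewidth. \emph{Proc. ESA}, 2016.
\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BKLgeneral} K.~Bringmann, R.~Keusch and J.~Lengler. Average distance in a general class of scale-free networks with underlying geometry. arXiv:1602.05712.
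\bibitem{BKL} K.~Bringmann, R.~Keusch and J.~Lengler. Geometric inhomogeneous random graphs. \emph{Theoret. Comput. Sci.} 760, 2019.
\bibitem{CGGHK} K.~Censor-Hillel, M.~Ghaffari, G.~Giakkoupis, B.~Haeupler and F.~Kuhn. Tight bounds on vertex connectivity under sampling. \emph{ACM Trans. Algorithms} 13, 2017.
\bibitem{CHS} M.~Christoph, Z.~Hunter and B.~Sudakov. Thinning and sprinkling: from robust sampling to almost Hamiltonicity. arXiv:2609.30165.
\bibitem{DERST} S.~Diskin, P.~Easo, R.~R. Radhakrishnan, B.~Sudakov and V.~Tassion. Supercritical sharpness of percolation. arXiv:2603.03257.
\bibitem{Finner} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20, 1992.
\bibitem{Janson} S.~Janson. Poisson approximation for large deviations. \emph{Random Structures Algorithms} 1, 1990.
\bibitem{JKM} J.~Jorritsma, J.~Komj\'athy and D.~Mitsche. Cluster-size decay in supercritical kernel-based spatial random graphs. arXiv:2303.00724.
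\bibitem{KLSS} M.~Kaufmann, J.~Lengler, U.~Schaller and K.~Sturm. Expanders in models of social networks. arXiv:2506.19485.
\bibitem{KRS} M.~Kaufmann, R.~R. Ravi and U.~Schaller. Sublinear cuts are the exception in BDF-GIRGs. arXiv:2405.19369.
\bibitem{Kneser} M.~Kneser. Summenmengen in lokalkompakten abelschen Gruppen. \emph{Math. Z.} 66, 1956.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM} 46, 1999.
\bibitem{LT} J.~Lengler and L.~Todorovi\'c. Existence of small separators depends on geometry for geometric inhomogeneous random graphs. arXiv:1711.03814.
\bibitem{LMD} M.~J. {\L}uczak and C.~McDiarmid. Bisecting sparse random graphs. \emph{Random Structures Algorithms} 18, 2001.
\bibitem{MP} D.~Mitsche and G.~Perarnau. On treewidth and related parameters of random geometric graphs. \emph{SIAM J. Discrete Math.} 31, 2017.
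\bibitem{Reed} B.~Reed. Tree width and tangles: a new connectivity measure and some applications. \emph{Surveys in Combinatorics}, 1997.
\end{thebibliography}

\end{document}
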